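# Total positivity and the cone spanned by the dual canonical basis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig has conjectured that the cone spanned by the dual canonical basis of $O[U]$, or of $O[G]$, consists of the functions with nonnegative coefficients in the parametrizations given by total positivity. We decide both conjectures in every simply laced type. We then determine when the statement can be made true by using any other family of parametrizations: this is possible exactly in types $A_1,\dots,A_4$ for $U$ and $A_1,A_2$ for $G$. We also extend Lusztig's characterization of the involution $\phi$ to all semifields.

### 1.

Let $G$ be a simply connected almost simple group over $\mathbf C$ of simply laced type, with maximal unipotent subgroup $U$. The conjectures in [L21, §5, §6] say that a regular function on $U$, or on $G$, has nonnegative coordinates in the dual canonical basis precisely when its expansions in certain standard parametrizations have nonnegative coefficients. This would give a description of that basis without quantum groups. The conjectures are checked in [L21, A4, A5] for $U$ in type $A_2$ and for $G$ in type $A_1$. According to no.3, they fail in every larger type, and no other basis satisfies them there.

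One can try to repair the conjectures by allowing more parametrizations, such as nonreduced words or cluster charts. Our main result, in no.5, says exactly when a repair is possible, with no restriction on the parametrizations. It rests on an inequality for Laurent polynomials (no.6), which is proved by a probabilistic argument.

In no.10 we remove the hypothesis on the semifield from the results 9(a), 10(a) of [L21]. The longer proofs are in the Appendix.

### 2.

Let $I$ be the Dynkin graph of $G$. Fix a pinning $(T,B^+,B^-,x_i,y_i;i\in I)$ with $U\subset B^+$, and let $e_i,f_i$ be the Chevalley generators. Let $w_0$ be the longest element of the Weyl group $W$, let $\nu$ be its length and let $\mathcal I$ be its set of reduced words. Every reduced word is an initial segment of a word in $\mathcal I$. For $\mathbf i\in\mathcal I$ put $x_{\mathbf i}(c)=x_{i_1}(c_1)\cdots x_{i_\nu}(c_\nu)$, and define $y_{\mathbf i}(c)$ likewise.

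Let $H$ be $U$ or $G$, and let $O[H]$ be its algebra of regular functions. By a *chart* of $H$ we mean any morphism of varieties $\theta:(\mathbf C^*)^m\to H$. Here $m$ is arbitrary, and $\theta$ need not be injective or dominant. For a Laurent polynomial $F$ we write $F\ge0$ if its coefficients lie in $\mathbf R_{\ge0}$. For any set $\Theta$ of charts put
$$O[H]_\Theta=\{f\in O[H];\ f\circ\theta\ge0\text{ for all }\theta\in\Theta\}.$$

The *standard charts* of $U$ are the $x_{\mathbf i}$. Those of $G$ are
$$(c,t,c')\mapsto x_{\mathbf i}(c)\,t\,y_{\mathbf i'}(c'),\qquad (c,t,c')\mapsto y_{\mathbf i'}(c')\,t\,x_{\mathbf i}(c),$$
where $\mathbf i,\mathbf i'\in\mathcal I$ and $t\in T=(\mathbf C^*)^I$. When $\Theta$ is the set of standard charts, $O[H]_\Theta$ is the cone $O[H]_{\ge0}$ of [L21].

The cone *spanned* by a set consists of its finite $\mathbf R_{\ge0}$-linear combinations. Let $\mathbf B[H]$ be the dual canonical basis of $O[H]$ at parameter $1$. For $H=G$ it is dual to the canonical basis $\dot{\mathbf B}$ of the modified enveloping algebra [L93, 25.2, 29.5]. Let $O[H]'_{\ge0}$ be the cone spanned by $\mathbf B[H]$. The conjectures state that $O[H]_{\ge0}=O[H]'_{\ge0}$.

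The algebra $O[U]$ is graded by $\mathbf N^I$. A full subgraph $J\subset I$ gives a subgroup $U^J$ and a retraction $U\to U^J$ which kills $x_i(a)$ for $i\notin J$. This identifies $O[U^J]$ with the part of $O[U]$ with degrees in $\mathbf N^J$, and $\mathbf B[U^J]$ with a subset of $\mathbf B[U]$.

### 3.

The conjectures are decided as follows.

(a) *We have $O[U]_{\ge0}=O[U]'_{\ge0}$ if and only if $|I|\le2$. If $|I|\ge3$, the cone $O[U]_{\ge0}$ is not spanned by any basis of $O[U]$.*

(b) *We have $O[G]_{\ge0}=O[G]'_{\ge0}$ if and only if $|I|=1$. If $|I|\ge2$, the cone $O[G]_{\ge0}$ is not spanned by any basis of $O[G]$.*

The equalities are in [L21, A4, A5], apart from the trivial case of $U$ with $|I|=1$. The rest of (a) is proved in no.4, and the rest of (b) in A1.

Call a cone *simplicial* if it is spanned by a linearly independent set. A *face* of a cone is its intersection with the kernels of some linear forms which are $\ge0$ on it. Faces of simplicial cones are simplicial. Both proofs produce a face of dimension $3$ with four extreme rays.

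### 4.

Assume that $|I|\ge3$. Choose a subgraph $J=\{1,2,3\}$ of type $A_3$ with middle vertex $2$. View $U^J$ as the group of upper unitriangular $4\times4$ matrices $(u_{ij})$. The component $V$ of $O[U]$ of degree $(1,3,1)\in\mathbf N^J$ has the basis
$$u_{12}u_{23}^3u_{34},\quad u_{13}u_{23}^2u_{34},\quad u_{12}u_{23}^2u_{24},\quad u_{13}u_{23}u_{24},\quad u_{14}u_{23}^2.$$
It contains
$$R=u_{23}u_{13}(u_{23}u_{34}-u_{24}),\quad S=u_{23}u_{24}(u_{12}u_{23}-u_{13}),\quad D=u_{23}(u_{13}u_{24}-u_{14}u_{23}).$$
On each of the two products
$$x_2(a)x_1(s)x_2(b)x_3(t)x_2(c),\qquad x_2(a)x_3(t)x_2(b)x_1(s)x_2(c),\tag{a}$$
the values of $R,S,D$ are $st(a+b+c)$ times $c(b+c)$, $a(a+b)$, $ac$ respectively. Hence the value of $f=\rho R+\sigma S+\tau D$ is $st$ times
$$\begin{aligned}&\sigma a^3+(\sigma+\tau)a^2c+(\rho+\tau)ac^2+\rho c^3\\&\quad+b\,(2\sigma a^2+(\rho+\sigma+\tau)ac+2\rho c^2)+b^2(\sigma a+\rho c).\end{aligned}\tag{b}$$
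We show:

(c) *$f\in O[U]_{\ge0}$ if and only if $\rho,\sigma,\rho+\tau,\sigma+\tau$ are all in $\mathbf R_{\ge0}$.*

Necessity follows by putting $b=0$, since $(2,1,3,2)$ is a reduced word. For sufficiency, evaluate $f$ on any product of factors $x_i(c_k)$. As $f$ has degree $1$ at the vertices $1$ and $3$, the result is a sum over the choices of one factor $x_1(s)$ and one factor $x_3(t)$. Each term is $st$ times (b), with $a,b,c$ replaced by sums of parameters. This proves (c).

Let $V_0\subset V$ be defined by the vanishing of the coefficient of $sb^3t$ on both products (a). These two conditions are independent, as the first and last basis elements of $V$ show. So $R,S,D$ is a basis of $V_0$. Since $(1,2,3)$ and $(3,2,1)$ are reduced words, $V_0$ is cut out of $O[U]$ by the vanishing of a set of coefficients in standard charts. Thus $V_0\cap O[U]_{\ge0}$ is a face of $O[U]_{\ge0}$. By (c) it has four extreme rays, through $R$, $S$, $D$ and $R+S-D$. This proves 3(a).

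By the description of the basis in type $A_3$ in [BZ93], the functions $R,S,D$ lie in $\mathbf B[U]$. So $R+S-D$ is an explicit counterexample to the conjecture for $U$. It is the dual counterpart of the known fact that the canonical basis in type $A_3$ has elements which are not monomials; see [X99].

### 5.

We call $H$ *small* if $H=U$ in type $A_n$ with $n\le4$, or $H=G$ in type $A_n$ with $n\le2$. Our main result is:

(a) *There is a set $\Theta$ of charts with $O[H]_\Theta=O[H]'_{\ge0}$ if and only if $H$ is small.*

If $H$ is small, the finitely many cluster charts will do. This follows from known results; see no.9. In the other direction we prove a more precise statement in no.8.

(b) *If $H$ is not small, there is $f\in O[H]$, $f\notin O[H]'_{\ge0}$, with the following property. If $\theta$ is any chart such that $b\circ\theta\ge0$ for all $b\in\mathbf B[H]$, then $f\circ\theta\ge0$.*

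For $U$, the dividing line is the one at which Leclerc [Le03] found basis elements whose squares are not basis elements. For cluster charts alone, a failure is suggested by the Kronecker cluster algebra. There the positive cone involves Chebyshev polynomials of the first kind [SZ04], while the dual canonical basis involves those of the second kind [La11], [BZ14]. In (b), however, nothing is known about $\theta$ except that it makes the basis positive.

### 6.

Define polynomials $\chi_k(z,\delta)$ by
$$\chi_0=1,\qquad\chi_1=z,\qquad\chi_{k+1}=z\chi_k-\delta\chi_{k-1}.$$
For $0\le k\le d$ with $d-k$ even, put $\chi_{d,k}=\delta^{(d-k)/2}\chi_k$. If $z$ is the trace and $\delta$ the determinant, these are the irreducible polynomial characters of $GL_2$ of degree $d$. Hence
$$z^d=\sum_k n_{d,k}\chi_{d,k},\qquad n_{d,k}\in\mathbf Z_{>0},\qquad n_{2r,0}=n_{2r-1,1}=C_r,$$
where $C_r=\frac1{r+1}\binom{2r}r$.

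If $z,\delta$ are Laurent polynomials with all $\chi_{d,k}(z,\delta)\ge0$, it follows that $z^{2n}-C_n\delta^n\ge0$. The point is that the constant $C_n$ can be improved uniformly.

(a) *There exist $n\ge1$ and $\epsilon>0$ with the following property. Let $z,\delta$ be Laurent polynomials, in any number of variables, such that $\chi_{d,k}(z,\delta)\ge0$ whenever $d\le2n$. Then $z^{2n}-(C_n+\epsilon)\delta^n\ge0$.*

This is proved in A2. The proof gives a very large $n$ and no explicit $\epsilon$.

### 7.

The characters of $GL_2$ occur inside the dual canonical basis.

(a) *Assume that $H$ is not small, and let $N\ge2$. There exist $z,\delta\in O[H]$ such that, for each $d\le N$, the functions $\chi_{d,k}(z,\delta)$ are distinct elements of $\mathbf B[H]$.*

This is proved in A3–A5.

### 8.

We prove 5(b). Take $n,\epsilon$ as in 6(a), and $z,\delta$ as in 7(a) with $N=2n$. Put
$$f=z^{2n}-(C_n+\epsilon)\delta^n=\sum_{k>0}n_{2n,k}\,\chi_{2n,k}(z,\delta)-\epsilon\,\chi_{2n,0}(z,\delta).$$
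The right side is the expansion of $f$ in $\mathbf B[H]$, so $f\notin O[H]'_{\ge0}$. If $\theta$ is as in 5(b), then 6(a) applies to $z\circ\theta$ and $\delta\circ\theta$. It gives $f\circ\theta\ge0$.

### 9.

Assume that $H$ is small. By no.3 it remains to treat $U$ in types $A_3,A_4$ and $G=SL_3$. We use the argument for atomic bases due to Cerulli Irelli [C11].

For these $U$, the algebra $O[U]$ is a skew-symmetric cluster algebra of finite type, and $\mathbf B[U]$ is its set of cluster monomials, frozen factors included [BZ93], [GLS05], [GLS06]. The same holds for the polynomial functions on $3\times3$ matrices and their dual canonical basis [R10]. One obtains $\mathbf B[SL_3]$ from the latter by setting the frozen variable $\det$ equal to $1$ [Z05].

By the Laurent phenomenon, each cluster defines a chart of $H$ (with $\det=1$ in the case of $SL_3$). Let $\Theta$ be the set of these charts. Cluster monomials have nonnegative expansions in every cluster [LS15], so $O[H]'_{\ge0}\subset O[H]_\Theta$.

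Conversely, let $f=\sum c_bb\in O[H]_\Theta$, with $b$ running over $\mathbf B[H]$. Fix $b$ and a cluster in which $b$ is a monomial. By [CKLP13], if a cluster monomial is not a monomial in this cluster, then every term of its expansion has a negative exponent at some mutable variable. So $c_b$ is a coefficient of the expansion of $f$ in this cluster, and $c_b\ge0$. This completes the proof of 5(a).

### 10.

Let $K$ be a semifield. We use the following objects of [L21, §§2, 7–11]:

- the semigroup $U_K$, with its bijections $K^\nu\to U_K$, $c\mapsto\mathbf i^c$;
- the maps $T_{i,c}$, which multiply the first coordinate by $c\in K$ when $i_1=i$;
- the elements $u(1)$ and $u(q^{-1})$ of $U_K$;
- the involutions $i\mapsto i^!$ of $I$ and $\phi_K$ of $U_K$.

Two distinct elements of $U_K$ are joined by an edge if some $T_{i,c}$ takes one to the other.

(a) *For every semifield $K$ and all $u,u'\in U_K$, there are $g,g'\in U_K$ with $gu=g'u'$. The graph $U_K$ is connected, of diameter at most $2\nu-1$.*

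Connectedness for $K=\mathbf R_{>0}$ is [L21, 9(a)]. In [L22] it is proved, with the bound $2\nu-1$, for positive parts of ordered fields and for subgroups of $\mathbf R$ with the tropical operations. Those arguments use a total order. The proof of (a), in A6, uses none.

(b) *For every semifield $K$, the map $\phi_K$ is the only map $\phi:U_K\to U_K$ such that $T_{i,c}\phi=\phi T_{i^!,c^{-1}}$ for all $i,c$ and $\phi(u(1))=u(q^{-1})$.*

Indeed, for $\phi_K$ these conditions are identities between subtraction-free expressions. They hold over $\mathbf R_{>0}$ by [L21, 10(a)], hence over $K$. The first condition determines $\phi$ on a connected component from its value at one point, so (a) gives uniqueness.

## Appendix

### A1.

We prove 3(b). For a character $\lambda$ of $T$, let $1_\lambda$ be the projection onto the $\lambda$-weight space in finite dimensional $G$-modules. For $u$ in the enveloping algebra, $u1_\lambda$ is a linear form on $O[G]$, by evaluation of matrix coefficients. Let $\mathcal M$ be the set of forms $EF1_\lambda$ and $FE1_\lambda$, where
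$$E=e_{i_1}^{k_1}\cdots e_{i_\nu}^{k_\nu},\qquad F=f_{i'_1}^{k'_1}\cdots f_{i'_\nu}^{k'_\nu},\qquad\mathbf i,\mathbf i'\in\mathcal I.$$
Up to positive scalars, these are the coefficients in the standard charts. We say that such a form has *type* $(\beta,\beta',\lambda)$, where $\beta,\beta'\in\mathbf N^I$ are the degrees of $E,F$.

(a) *Given $(\beta,\beta',\lambda)$, there is $f\in O[G]_{\ge0}$ such that $m(f)>0$ for all $m\in\mathcal M$ of this type, and such that a form of type $(\gamma,\gamma',\mu)$ vanishes on $f$ unless $\mu=\lambda$ and $\gamma-\beta=\gamma'-\beta'\in\mathbf N^I$.*

Let $\eta$ be a highest weight vector of the $i$-th fundamental module. Let $a_i(g)$ be the coefficient of $\eta$ in $gf_i\eta$, and $a'_i(g)$ that of $f_i\eta$ in $g\eta$. For a character $\kappa$, let $d_\kappa$ be the diagonal matrix coefficient at weight $\kappa$ of the irreducible module with extremal weight $\kappa$. These functions lie in $O[G]_{\ge0}$, because $e_j,f_j$ have nonnegative matrices in the canonical bases of irreducible modules [L93, 22.1.7]. Put
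$$f=d_\kappa\prod_i a_i^{\beta_i}(a'_i)^{\beta'_i},$$
with $\kappa$ chosen so that $f(gt)=\lambda(t)f(g)$ for $t\in T$.

In a standard chart, up to characters of $t$, the lowest terms of $a_i$, $a'_i$, $d_\kappa$ are respectively the sum of the parameters of the factors $x_i$, the sum of those of the factors $y_i$, and $1$. The other terms exceed these in degree by pairs $(\gamma,\gamma)$ with $0\ne\gamma\in\mathbf N^I$. So the lowest part of $f$ contains every monomial in $c,c'$ of degree $(\beta,\beta')$, and (a) follows.

Suppose now that $|I|\ge2$ and that $O[G]_{\ge0}$ is spanned by a basis $\mathcal B$. Let $b^\vee$, $b\in\mathcal B$, be the coordinate forms.

(b) *Each $b^\vee$ is a positive multiple of an element of $\mathcal M$.*

Only finitely many $m\in\mathcal M$ have $m(b)>0$. Suppose each of them were positive on some $b_m\in\mathcal B-\{b\}$. Then $N\sum_m b_m-b$ would lie in $O[G]_{\ge0}$ for large $N$, which is impossible. So one of them vanishes on $\mathcal B-\{b\}$. This proves (b).

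Let $1,2$ be adjacent vertices of $I$. Choose $\lambda$ with $\langle\check\alpha_1,\lambda\rangle=-1$ and $\langle\check\alpha_2,\lambda\rangle=1$. Let $\mathcal M_0$ be the finite set of forms in $\mathcal M$ of type $(\beta,\beta,\lambda)$ with $\beta\le\deg(e_1e_2)$. Let $\mathcal C$ be the cone it spans.

Let $m\in\mathcal M_0$ and $b\in\mathcal B$ satisfy $m(b)>0$. Take $f$ as in (a) for the type of $b^\vee$. Then $b$ occurs in $f$, so $m(f)>0$. By (a), $b^\vee\in\mathbf R_{>0}\mathcal M_0$. Thus $m=\sum_b m(b)b^\vee$ is a finite sum with all terms in $\mathcal C$. It follows that $\mathcal C$ is spanned by some of the $b^\vee$, and so is simplicial.

On the other hand, put $A=e_1f_11_\lambda$ and $B=f_2e_21_\lambda$. Then
$$f_1e_11_\lambda=A+1_\lambda,\qquad e_2f_21_\lambda=B+1_\lambda.$$
Consider the seven forms
$$1_\lambda,\quad A,\quad B,\quad EF1_\lambda\qquad(E\in\{e_1e_2,e_2e_1\},\ F\in\{f_1f_2,f_2f_1\}).$$
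They are linearly independent, by the triangular decomposition of the modified enveloping algebra, which embeds in the dual of $O[G]$. Moreover $FE1_\lambda\equiv EF1_\lambda$ modulo the span of the first three. Put
$$M=e_1e_2f_1f_21_\lambda=AB+A,\qquad M'=f_1f_2e_1e_21_\lambda=AB+B.$$

The coordinates along the three forms $EF1_\lambda\ne M$ are $\ge0$ on $\mathcal C$. Their vanishing defines the face spanned by $1_\lambda,A,B,M$ and $M'=M+B-A$. On that face the coordinate along $1_\lambda$ is $\ge0$. Its vanishing defines the face spanned by $A,B,M,M+B-A$, which has dimension $3$ and four extreme rays. This contradiction proves 3(b).

### A2.

We prove 6(a). For $r\ge1$ put
$$p=C_r/C_{r+1},\qquad\omega=C_rC_{r+1}/C_{2r+1}.$$
As $r\to\infty$, Stirling's formula shows that $p\to1/4$ and that $r^{3/2}\omega$ has a positive limit. So we can fix $r$ with
$$p<1/3,\qquad\omega\,p^4(1/3-p)^4>3/(2r)^2.\tag{a}$$
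Put $n=2r+1$, $N=2n$ and $\psi_{d,k}=n_{d,k}\chi_{d,k}$. Then $\sum_k\psi_{d,k}=z^d$. We write $[\mu]F$ for the coefficient of a monomial $\mu$ in $F$.

Suppose that 6(a) fails for this $n$ and every $\epsilon>0$. For each $\epsilon$ choose $z,\delta$ satisfying the hypothesis, and a monomial $\mu$, with
$$[\mu]z^N<(C_n+\epsilon)[\mu]\delta^n.$$
Then $[\mu]z^N\ge C_n[\mu]\delta^n>0$. Put $L(F)=[\mu]F/[\mu]z^N$. The numbers $L(\psi_{N,k})$ are $\ge0$ and have sum $1$, and $L(\psi_{N,0})>C_n/(C_n+\epsilon)$. Regard $L$ as a form on the span of the abstract polynomials $\chi_{N,k}$. As $\epsilon\to0$ it tends to the form
$$L_0=C_n^{-1}\cdot(\text{coefficient of }\chi_{N,0}).$$

Let $\Omega$ be a set with $N$ elements. For each $\epsilon$ we construct a random function $h$ on the subsets of $\Omega$. First choose a family of monomials $(\mu_i)_{i\in\Omega}$ with product $\mu$, with probability $\prod_i[\mu_i]z\big/[\mu]z^N$. For $S\subset\Omega$ put $\mu_S=\prod_{i\in S}\mu_i$. Almost surely $[\mu_S]z^{|S|}>0$. Given the $\mu_i$, choose the numbers $h(S)$ independently, with $h(S)=k$ having probability
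$$[\mu_S]\psi_{|S|,k}\big/[\mu_S]z^{|S|}.$$
In particular $h(\emptyset)=0$ and $h(\{i\})=1$. We write $\mathbf P,\mathbf E$ for probability and expectation.

Let $\Omega=S_0\sqcup S_1\sqcup\dots\sqcup S_t$, and let $\mathcal E$ be an event depending only on the $h(S)$ with $S\subset S_0$. Summing over the $\mu_i$ gives
$$\mathbf P\big(\mathcal E,\ h(S_j)=k_j\text{ for }j\ge1\big)=L\Big(F_{\mathcal E}\prod_{j\ge1}\psi_{|S_j|,k_j}\Big).$$
Here $F_{\mathcal E}$ is the Laurent polynomial obtained by expanding $z^{|S_0|}$ as a sum over families $(\mu_i)_{i\in S_0}$ and weighting each term by the conditional probability of $\mathcal E$. It does not depend on $S_1,\dots,S_t$. The law of $h$ therefore has the following properties.

(i) It is invariant under permutations of $\Omega$.

(ii) If $\Omega=S_1\sqcup\dots\sqcup S_t$, then $\mathbf P(h(S_j)=k_j\text{ for all }j)=L(\prod_j\psi_{|S_j|,k_j})$.

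(iii) If $\Omega=S_0\sqcup B\sqcup\{j\}$ with $|B|=2r$, and $\mathcal E$ is as above, then
$$\mathbf P(\mathcal E,\ h(B)=0)=p\,\mathbf P(\mathcal E,\ h(B\cup\{j\})=1).$$

For (iii) we use $\psi_{2r,0}\psi_{1,1}=C_r\delta^rz=p\,\psi_{2r+1,1}$.

The function $h$ ranges over a finite set which does not depend on $\epsilon$. So its law converges along some sequence $\epsilon\to0$. From now on $h$ has the limit law. It satisfies (i) and (iii), and it satisfies (ii) with $L_0$ in place of $L$. Applying the Clebsch–Gordan rule to (ii) with $t=2,3$, we find that almost surely:

(iv) $h(S)=h(\Omega-S)$, and $|h(S)-h(S')|\le h(S\cup S')\le h(S)+h(S')$ for disjoint $S,S'$.

In particular, adjoining a disjoint set on which $h$ is $0$ does not change $h$.

Write $\Omega=\{1,2\}\sqcup A\sqcup B$ with $A=\{a_1,\dots,a_{2r}\}$ and $B=\{b_1,\dots,b_{2r}\}$. Let $Z$ be the indicator of the event $h(A)=0$, and $\eta_{ij}$ that of $h(\{i,j\})=0$. For distinct $i,j,l$ outside $A$, property (ii), with the remaining blocks taken to be singletons, gives
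$$\mathbf E[Z]=L_0(C_r\delta^rz^{2r+2})=\omega,\qquad\mathbf E[Z\eta_{ij}]=L_0(C_r\delta^{r+1}z^{2r})=p\omega,$$
$$\mathbf P(Z=1,\ h(\{i,j,l\})=1)=L_0(C_r\delta^r\cdot2\delta z\cdot z^{2r-1})=2p\omega.$$

If one of $\eta_{ij},\eta_{il},\eta_{jl}$ equals $1$, then $h(\{i,j,l\})=1$ by (iv). So the indicator of the latter event is at least
$$\eta_{ij}+\eta_{il}+\eta_{jl}-\eta_{ij}\eta_{il}-\eta_{ij}\eta_{jl}-\eta_{il}\eta_{jl}.$$
Multiply by $Z$, take expectations and use (i). We get $3p\omega-3\mathbf E[Z\eta_{ij}\eta_{il}]\le2p\omega$. Hence
$$\mathbf E[Z(\eta_{12}-p)\eta_{1b}]\ge\omega\,p\,(1/3-p)\qquad\text{for }b\in B.\tag{b}$$

If $Z=1$, then by (iv)
$$h(B)=h(A\cup\{1,2\})=h(\{1,2\}),\qquad h(B\cup\{2\})=h(A\cup\{1\})=1.$$
Apply (iii) with $S_0=A\cup\{1\}$, $j=2$ and $\mathcal E=\{Z\eta_{1a}=1\}$. This gives
$$\mathbf E[Z(\eta_{12}-p)\eta_{1a}]=0\qquad\text{for }a\in A.\tag{c}$$

Put $Y=(2r)^{-1}\sum_{t=1}^{2r}(\eta_{1b_t}-\eta_{1a_t})$. Exchanging $a_t$ and $b_t$ changes the sign of the $t$-th summand and fixes the others. By (i), a term in the expansion of $Y^4$ therefore has expectation $0$ unless each index occurs in it an even number of times. Each summand has absolute value at most $1$, so $\mathbf E[Y^4]\le3/(2r)^2$. By (b), (c) and Hölder's inequality,
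$$\omega\,p\,(1/3-p)\le\mathbf E[Z(\eta_{12}-p)Y]\le\mathbf E[Z|Y|]\le\omega^{3/4}\big(3/(2r)^2\big)^{1/4}.$$
This contradicts (a), and 6(a) is proved.

### A3.

We recall the results needed for 7(a). For $w\in W$ let $A_w$ be the quantum unipotent coordinate ring over $\mathbf Z[v,v^{-1}]$, where $v$ is a square root of the usual parameter. It is spanned by a subset $\mathbf B_w$ of the dual canonical basis [Ki12]. We rescale this basis by powers of $v$ depending only on the degree, so that it is fixed by a ring anti-involution, called bar, with $\bar v=v^{-1}$. At $v=1$ we get a subalgebra $O_w\subset O[U]$ spanned by a subset of $\mathbf B[U]$, and $O_{w_0}=O[U]$.

(a) *$A_w$ is a quantum cluster algebra in the sense of [BZ05], with frozen variables not inverted. Its bar-invariant cluster monomials belong to $\mathbf B_w$.* See [GLS13], [KKKO18].

(b) *Let $b,b'\in\mathbf B_w$, one of them being a cluster monomial. Then either $bb'\in v^{\mathbf Z}\mathbf B_w$, or*
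$$bb'=v^jb_1+v^{j'}b_2+\sum_{c\ne b_1,b_2}\gamma_c\,c,$$
*where $b_1\ne b_2$, $j<j'$, and all exponents of $v$ in the $\gamma_c$ lie strictly between $j$ and $j'$.* This is a case of Leclerc's conjecture, proved in [KKKO18, §4].

Each reduced word $(i_1,\dots,i_l)$ of $w$ gives a seed with vertices $1,\dots,l$. Let $k^+$ be the next position after $k$ carrying the letter $i_k$. The vertex $k$ is mutable if $k^+$ exists. Up to reversing all arrows, the arrows between mutable vertices are $k^+\to k$, and $k\to k'$ when $k<k'<k^+<k'^+$ and $i_k,i_{k'}$ are adjacent.

### A4.

We show:

(a) *Suppose that some seed of $A_w$ has two mutable vertices joined by exactly two arrows. Then the conclusion of 7(a) holds for $U$, with $z,\delta\in O_w$.*

The quantum torus of this seed has a bar-invariant basis $X^a$, $a\in\mathbf Z^l$, with $X^aX^{a'}=v^{\Lambda(a,a')}X^{a+a'}$ for a skew form $\Lambda$. Let $\varepsilon_1,\dots,\varepsilon_l$ be the standard basis of $\mathbf Z^l$, the two given vertices being $1,2$. Let $Y$ be the lattice spanned by $\varepsilon_3,\dots,\varepsilon_l$. After exchanging $1,2$ if necessary, the first two columns of the exchange matrix are
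$$\beta_1=2\varepsilon_2-2y_2,\qquad\beta_2=-2\varepsilon_1+2y_1,\qquad y_1,y_2\in\tfrac12Y.\tag{b}$$
The compatibility condition for $A_w$ reads $\Lambda(\beta_j,\varepsilon_i)=0$ for $i\ne j$, and $\Lambda(\beta_j,\varepsilon_j)=\pm2$.

Adjoin $v^{1/4}$ and the $X^y$ with $y\in\frac12Y$. Put $\xi_1=X^{-\beta_2/2}$ and $\xi_2=X^{\beta_1/2}$. They commute with all these $X^y$. Since A3(b) is unchanged under $v\mapsto v^{-1}$, we may assume that $\xi_2\xi_1=v^2\xi_1\xi_2$. Define $\xi_3,\xi_4,\dots$ in the skew field of fractions by the first of the relations
$$\xi_{m+1}\xi_{m-1}=v^2\xi_m^2+1,\qquad\xi_{m-1}\xi_{m+1}=v^{-2}\xi_m^2+1,\qquad\xi_{m+1}\xi_m=v^2\xi_m\xi_{m+1}.\tag{c}$$
The other two follow by induction.

Let $X_1,X_2,X_3,\dots$ be the cluster variables obtained by mutating alternately at $1$ and $2$. We claim that
$$X_m=\xi_mX^{y_m},\qquad\text{where }y_{m+1}=2[y_m]_+-y_{m-1}.\tag{d}$$
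Here $[\ ]_+$ is the coordinatewise positive part. For $m=1,2$ this is (b). Next,
$$X_3=X^{-\varepsilon_1+2[y_2]_+}+X^{-\varepsilon_1+2[y_2]_++\beta_1}=(\xi_1^{-1}+v^2\xi_2^2\xi_1^{-1})X^{y_3}=\xi_3X^{y_3}.$$
The mutated columns are $-2\varepsilon_2+2y_2$ and $2\varepsilon_1-2y_3$. After exchanging the two vertices, they have the form (b) with $(y_2,y_3)$ in place of $(y_1,y_2)$. So (d) follows by induction.

The next identity is known for the Kronecker quantum cluster algebra; compare [La11], [BZ14]. We include the computation. Put $\zeta=v\xi_4\xi_1-v^3\xi_3\xi_2$. From (c) we get
$$\zeta\xi_m=v\xi_{m+1}+v^{-1}\xi_{m-1}$$
for $m=2,3$. Shifting all indices by one and comparing at $m=3$ shows that the shift does not change $\zeta$. So the formula holds for all $m\ge2$. The case $m=2$ gives
$$\zeta=v\xi_1^{-1}\xi_2^{-1}+v\xi_2\xi_1^{-1}+v^{-1}\xi_1\xi_2^{-1},$$
and each of these terms is bar-invariant.

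Put $S_k=\chi_k(\zeta,1)$. For $m\ge1$, $k\ge-2$ put $\Pi_{m,k}=v^k\xi_{m+k+2}\xi_m$. Then
$$\Pi_{m,k}=S_k+v^4\Pi_{m+1,k-2}\qquad(k\ge0).\tag{e}$$
For $k=0,1$ this is (c) and the definition of $\zeta$. The general case follows from $\zeta\Pi_{m,k}=\Pi_{m,k+1}+\Pi_{m,k-1}$, valid for $k\ge-1$.

Let $Y_k$ be the coset $k(y_1+y_2)+Y$. It depends only on the parity of $k$. By (d), $y_{m+2}\equiv y_m$ modulo $Y$, so $y_m+y_{m+k+2}\in Y_k$. We prove by induction on $k\ge0$:

(f) *If all coordinates of $y\in Y_k$ are large enough, depending on $m$ and $k$, then $S_kX^y\in\mathbf B_w$, and $\Pi_{m,k}X^y$ is an $\mathbf N[v]$-linear combination of $\mathbf B_w$.*

Multiply (e) by $X^y$ and write the result as $\Pi=S+\Pi'$. By (d), $\Pi$ is a power of $v^{1/4}$ times a product of two cluster monomials, so A3(b) applies to it. The coefficients of $\Pi'$ in $\mathbf B_w$ lie in $v\mathbf N[v]$. For $k\ge2$ this is the induction hypothesis. For $k=0,1$, the element $\Pi'$ is $v^2$ or $v^4$ times a bar-invariant cluster monomial.

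Thus $S=\Pi-\Pi'$ is a nonzero combination of $\mathbf B_w$. It is bar-invariant, so its coefficients are invariant under $v\mapsto v^{-1}$. Let $v^{-j}$ be the lowest power which occurs in them; then $j\ge0$. The elements $S$ and $\Pi$ agree in all powers of $v$ with exponent $\le0$. By A3(b), $v^{-j}$ occurs for a single $b\in\mathbf B_w$, and the coefficient of $b$ in $\Pi$ is exactly $v^{-j}$. By symmetry, $v^jb$ occurs in $S$ with coefficient $1$, and $\Pi'$ cannot cancel it. Hence $j=0$ and $S=b$. This proves (f).

Now take $y\in Y_1$ with large coordinates. Let $z,\delta\in O_w$ be the specializations of $\zeta X^y$ and $X^{2y}$ at $v=1$. Then $\chi_{d,k}(z,\delta)$ is the specialization of $S_kX^{dy}$, and $dy\in Y_k$. By (f) it lies in $\mathbf B[U]$ for $1\le d\le N$; for $d=0$ it is $1$. For fixed $d$ these functions are distinct, since $\zeta$ specializes to a nonconstant Laurent polynomial. This proves (a).

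### A5.

We prove 7(a). We first check the hypothesis of A4(a) in three cases. Mutations at vertices of a full subquiver can be computed inside that subquiver.

(i) Type $D_4$, $w=w_0$. Let $0$ be the central vertex, and take the word $(0,1,2,3)$ repeated three times. The full subquiver on the positions $1,\dots,5$ consists of $5\to1$ and the paths $1\to k\to5$ for $k=2,3,4$. Mutating at $2,3,4$ leaves two arrows $1\to5$.

(ii) Type $A_5$, $w=w_0$. Take the word $(1,2,1,3,2,1,4,3,2,1,5,4,3,2,1)$. Its quiver has the full subquiver of mutable vertices
$$2\to3\leftarrow6\to9\leftarrow8\to4\leftarrow2.$$
Mutating successively at $2,3,4,8,2,9$ gives two arrows $6\to8$.

(iii) Type $A_{2n-1}$ with $n\ge4$, and $w$ the permutation which exchanges $k$ and $k+n$ for $1\le k\le n$. Take the word whose positions are the pairs $(a,b)$, $0\le a,b<n$, in lexicographic order, with the letter $n+a-b$ at $(a,b)$. Its quiver has the full subquiver of mutable vertices
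$$(0,0)\to(0,1)\leftarrow(1,2)\to(2,2)\leftarrow(2,1)\to(1,0)\leftarrow(0,0).$$
This is the same hexagon as in (ii).

If $U$ is not small, then $I$ contains a subgraph $J$ of type $D_4$ or $A_5$. So 7(a) for $U$ follows from (i), (ii), A4(a) and the inclusion $\mathbf B[U^J]\subset\mathbf B[U]$.

Consider $G$ for the same $I$. Let $u\mapsto u^-$ be the isomorphism from $U$ to the opposite unipotent group given by $x_i(a)\mapsto y_i(a)$. For $f\in O[U]$ and a character $\lambda$ of $T$, define a rational function on $G$ by
$$f_\lambda(u^-tu')=\lambda(t)f(u)\qquad(u,u'\in U,\ t\in T).$$
Let $f\in\mathbf B[U]$ and let $\lambda$ be sufficiently dominant. Then $f_\lambda(g)$ is the coefficient of a canonical basis element in $g\eta_\lambda$, where $\eta_\lambda$ is the highest weight vector of the irreducible module $V_\lambda$. The elements of $\dot{\mathbf B}$ which do not kill $\eta_\lambda$ correspond bijectively, by acting on $\eta_\lambda$, to the canonical basis of $V_\lambda$ [L93, 25.2.1]. Hence $f_\lambda\in\mathbf B[G]$. Since
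$$\chi_{d,k}(z_\lambda,\delta_{2\lambda})=\chi_{d,k}(z,\delta)_{d\lambda},$$
7(a) for $U$ implies 7(a) for $G$.

There remain $G=SL_n$ with $n=4,5$. For $w$ as in (iii), $A_w$ is the algebra of quantum $n\times n$ matrices, and its dual PBW basis consists of the ordered monomials in the entries [GLS13, §12]. The basis $\mathbf B_w$ is determined by bar-invariance and unitriangularity with respect to these monomials [Ki12]. It is therefore the usual dual canonical basis of quantum matrices. At parameter $1$, restriction to $SL_n$ maps this basis onto $\mathbf B[SL_n]$ [Z05].

Take $z,\delta\in O_w$ from A4(a). For fixed $d$, the $\chi_{d,k}(z,\delta)$ are distinct homogeneous polynomials of the same degree in the matrix entries. So their restrictions to $SL_n$ are distinct. This completes the proof of 7(a).

### A6.

We prove 10(a). Fix $\mathbf i\in\mathcal I$. Let $F=\mathbf Q(Z_1,\dots,Z_\nu,Z'_1,\dots,Z'_\nu)$. Let $K_0\subset F$ be the semifield of quotients of nonzero polynomials with nonnegative coefficients. Any choice of values in $K$ for the variables extends to a semifield homomorphism $K_0\to K$ [BFZ96, §2.1]. It induces a semigroup homomorphism $U_{K_0}\to U_K$.

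So it suffices to find $g,g'$ when $K=K_0$, $u=\mathbf i^Z$ and $u'=\mathbf i^{Z'}$. We identify $U_{K_0}$ with the subsemigroup $x_{\mathbf i}(K_0^\nu)$ of the group of $F$-points of $U$.

The map $x_{\mathbf i}$ is birational over $\mathbf Q$. Write the components of its inverse as $P_k/Q_k$, where $P_k,Q_k\in O[U]$ are defined over $\mathbf Q$ and homogeneous for the total degree. Choose $c\in\mathbf Q_{>0}^\nu$ such that none of them vanishes at $x_{\mathbf i}(c)$. After changing the signs of some pairs $(P_k,Q_k)$, they are all positive there. For an integer $M>0$ put
$$\sigma=\sum_k(Z_k+Z'_k),\qquad g=x_{\mathbf i}(M\sigma c)\,u^{-1},\qquad g'=x_{\mathbf i}(M\sigma c)\,u'^{-1}.$$
Then $gu=g'u'$.

Let $P$ be one of the $P_k,Q_k$, of degree $d$. Then $P(x_{\mathbf i}(tc)u^{-1})$ is a homogeneous polynomial of degree $d$ in $t$ and $Z$, in which $t^d$ has coefficient $P(x_{\mathbf i}(c))>0$. Hence $M^{-d}P(g)$ tends coefficientwise to $P(x_{\mathbf i}(c))\sigma^d$ as $M\to\infty$. Every monomial of degree $d$ has a positive coefficient in $\sigma^d$. So $P(g)\in K_0$ for large $M$, and likewise $P(g')\in K_0$. Thus $g,g'\in U_{K_0}$ for large $M$.

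Return to a general $K$. Left multiplication by $i^a$ adds $a$ to the first coordinate $c_1$ for a word starting with $i$. On a given element it therefore agrees with $T_{i,(a+c_1)/c_1}$. Multiplying by the $\nu$ factors of $g$ one at a time joins $u$ to $gu$ in at most $\nu$ steps. In the same way $u'$ is joined to $g'u'=gu$. The last steps of the two paths both have the form $T_{i_1,\cdot}$, so they can be merged, as in [L22, no.22]. This gives a path of length at most $2\nu-1$ and proves 10(a).
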